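# Changing a crossing of an alternating knot can increase its volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Champanerkar, Kofman and Purcell conjectured that changing crossings in a reduced alternating diagram of a hyperbolic knot lowers its volume. We disprove this. A single crossing change can raise the volume, and several changes can raise it by an amount linear in the crossing number. The proof uses volumes of spatial graph exteriors with totally geodesic boundary. We also prove a quantum version of a bound that the conjecture was expected to help establish: the $N$th Kashaev invariant of any link with the projection of an alternating link $K$ has modulus at most $\det(K)^{N-1}$.

## 1. Introduction

### The problem and what was known

Let $K$ be a hyperbolic knot in a reduced alternating diagram.

**Conjecture** ([CKP1, Conjecture 1.13]; see also [CKP2]).

(a) If $K'$ is obtained by changing one crossing of $K$, then $\operatorname{vol}(K')<\operatorname{vol}(K)$.

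(b) The same holds if $K'$ is obtained by changing any nonempty proper subset of the crossings.

The corresponding statement for the determinant is true [CKP1, Proposition 1.12]. Champanerkar and Kofman verified (a) for all alternating knots with at most 18 crossings, about 10.7 million knots [CKP1]. I know of no earlier counterexample to either part.

### New results

A plane graph with integer edge weights determines a link diagram. Take its medial diagram, and replace the crossing on each edge $XY$ of weight $m$ by a twist region with $|m|$ crossings. The axis of the twist is transverse to the edge, so every crossing in it touches the regions $X$ and $Y$. The twist is right-handed if $m>0$ and left-handed if $m<0$.

If all weights are positive, this is the alternating diagram whose Tait graph has $m$ parallel edges in place of each edge of weight $m$.

Let $K(a,b;\mathbf r)$, with $\mathbf r=(r_1,r_2,r_3,r_4)$, be the diagram given by the complete graph on $A,B,C,D$ with these weights:

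| edge | $AC$ | $BD$ | $AB$ | $BC$ | $CD$ | $DA$ |
|---|---|---|---|---|---|---|
| weight | $a$ | $b$ | $r_1$ | $r_2$ | $r_3$ | $r_4$ |

For positive $n$ and $r_i$, the diagram $K(1,n;\mathbf r)$ is reduced, prime and alternating. Changing one crossing gives $K(-1,n;\mathbf r)$.

**Theorem A.** There is $\kappa>0$ such that, for all sufficiently large $n$ and $r=\min r_i$, both links are hyperbolic and
$$\operatorname{vol}K(-1,n;\mathbf r)-\operatorname{vol}K(1,n;\mathbf r)=\frac{\kappa}{n^3}+O(n^{-4}+r^{-3}).$$
In particular, for every sufficiently large even $n$, the alternating knot
$$K(1,n;\,n^2+1,\,n^2,\,n^2,\,n^2+1)$$
is a counterexample to both parts of the conjecture.

The increase in Theorem A is small. The next theorem shows that (b) cannot be repaired by an additive constant, or by any error that is sublinear in the crossing number $c(K)$.

**Theorem B.** There is $\delta>0$ such that the following hold for every $k\ge1$.

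1. Some reduced alternating diagram of a hyperbolic knot has $k$ marked crossings such that changing any $j\geq 1$ of them raises the volume by at least $\delta j$.
2. Some reduced alternating diagram of a hyperbolic knot $K$ has $k$ crossings whose simultaneous change gives a hyperbolic knot $K'$ with
$$\operatorname{vol}(K')\ge\operatorname{vol}(K)+\delta\,c(K).$$

The same authors' Vol-Det Conjecture states that $\operatorname{vol}(K)<2\pi\log\det(K)$ for hyperbolic alternating links. They noted that the two conjectures together would give $\operatorname{vol}(K')<2\pi\log\det(K)$. Theorem A closes that route, but we prove the quantum counterpart of the inequality. Write $\langle L\rangle_N$ for the Kashaev invariant.

**Theorem C.** Let $K$ be given by a connected alternating diagram, and let $L$ be obtained by changing any set of crossings, possibly empty. Then
$$|\langle L\rangle_N|\le\det(K)^{N-1}\qquad\text{for all }N\ge2.$$

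Kashaev's volume conjecture asserts that $\operatorname{vol}(L)=\lim_N\frac{2\pi}{N}\log|\langle L\rangle_N|$ for hyperbolic $L$. By Theorem C, it implies $\operatorname{vol}(L)\le2\pi\log\det(K)$, and hence the non-strict Vol-Det inequality.

We do not prove the Vol-Det Conjecture unconditionally. It is known for 2-bridge links, alternating 3-braids and certain other families [B, CKL, EV]. The earlier general bound on the growth of $\langle L\rangle_N$ that I know is in terms of the crossing number [GL].

### Method

Adams et al. [AE] give a virtual link a well-defined volume by requiring the boundary of its exterior to be totally geodesic. They establish hyperbolicity of certain non-alternating examples by passing to augmented alternating links.

We apply that idea to the trivalent graphs obtained by collapsing long twist regions. Such structures on graph exteriors are also studied in [HHMP]. The resulting volume is an isotopy invariant of the graph. In our graphs, changing one crossing has the same effect, up to isotopy, as *adding* a crossing to another twist region. This proves Theorems A and B. The proof of Theorem C, in Section 6, is independent.

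## 2. Volumes of trivalent graphs

We use four published results.

**(F1)** [A2, Theorem 2.1]. Take a reduced alternating diagram of a prime, non-split link that is not a 2-braid. Add circles perpendicular to the projection sphere that bound disjoint twice-punctured discs. Suppose each circle joins two distinct regions with no common edge, and no pair of regions is used twice. Then the augmented link is hyperbolic.

**(F2)** [A1]. Disjoint, non-parallel, incompressible thrice-punctured spheres in an orientable finite-volume hyperbolic 3-manifold can be isotoped to be totally geodesic and disjoint. Every homeomorphism between hyperbolic thrice-punctured spheres is isotopic to an isometry.

**(F3)** [T], [NZ, Theorem 1A]. Let $X$ be a cusped hyperbolic 3-manifold. Fill some cusps along slopes of normalized lengths $L_i$, where $L_i^2=\text{length}^2/\text{area}$ on the cusp torus. If all $L_i$ are large, the result is hyperbolic with volume
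$$\operatorname{vol}(X)-\pi^2\sum L_i^{-2}+O\Big(\sum L_i^{-4}\Big).$$
Every hyperbolic Dehn filling of $X$ has smaller volume than $X$.

**(F4)** [FKP, Theorem 1.1]. If the filling slopes have length at least $\ell>2\pi$ on disjoint embedded cusp neighbourhoods, the filled manifold is hyperbolic. Its volume is at least $(1-(2\pi/\ell)^2)^{3/2}\operatorname{vol}(X)$.

For a trivalent graph $G\subset S^3$, let $M(G)$ be the complement of $G$ and of small open balls around its vertices. Its boundary consists of thrice-punctured spheres.

Following [AE], call $G$ *tg-hyperbolic* if $M(G)$ has a complete finite-volume hyperbolic metric with totally geodesic boundary. Write $\operatorname{vol}(G)$ for the volume. By doubling and Mostow–Prasad rigidity, it is invariant under isotopy and reflection of $G$. Each edge of $G$ gives a rank-one cusp, whose cross-section is a Euclidean annulus.

Now take a link diagram with disjoint twist regions $t_1,\dots,t_p$, having $m_1,\dots,m_p$ signed half twists. To *collapse* $t_i$, replace it by a single edge $e_i$ along its axis. At each end of $e_i$, the two outgoing strands meet it in a trivalent vertex. Collapsing all the $t_i$ gives a graph $G$ that does not depend on the $m_i$.

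Let $J_i$ be the circle encircling the two strands of $t_i$. Let $X$ be the complement of the link together with all the $J_i$.

**Lemma 1.** The manifold $X$ is hyperbolic if and only if $G$ is tg-hyperbolic, and then $\operatorname{vol}(X)=\operatorname{vol}(G)$.

In that case there are constants $x_i\in\mathbb R$ and $h_i>0$, independent of $m_1,\dots,m_p$, such that the cusp torus of $J_i$ is similar to
$$\mathbb C/\langle\,2,\ m_i+x_i+h_i\sqrt{-1}\,\rangle .$$
The second generator is the meridian of $J_i$.

*Proof.* Enclose $t_i$ in a cylinder $D^2\times I$ in which it is a 2-braid, and thicken $J_i$ to the annulus $\partial D^2\times I$. The part of $X$ inside the cylinder is the product of a thrice-punctured sphere with $I$. The part of $X$ outside all the cylinders is $M(G)$. Thus $X$ is obtained from $M(G)$ by gluing the two boundary spheres at the ends of each $e_i$.

Suppose $X$ is hyperbolic. The spheres are incompressible, because every essential simple closed curve on them is peripheral. They are non-parallel, because they meet different $J_i$. By (F2), cutting along them shows that $G$ is tg-hyperbolic.

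Conversely, suppose $G$ is tg-hyperbolic. By (F2), the gluing maps may be taken to be isometries. Choose all the annular cusp cross-sections with the same small circumference. They then fit together into Euclidean tori, so the metric on $X$ is complete. In either direction the volumes agree.

Scale the annulus of $e_i$ to have circumference $2$, and let $h_i$ be its height. For $m_i=0$, the meridian of $J_i$ crosses the annulus once, and so is a translation $x_i+h_i\sqrt{-1}$. Each half twist changes the gluing by a half turn of the disc. This adds half a circumference, namely $1$, to the translation. ∎

For fixed $G$, the manifold $X$ depends only on the parities of the $m_i$. Applying (F3) to these finitely many manifolds gives the following.

**Corollary 2.** If $G$ is tg-hyperbolic and all $|m_i|$ are large, the link is hyperbolic and has volume
$$\operatorname{vol}(G)-\sum_i\varphi_i(m_i)+O\Big(\sum_i m_i^{-4}\Big),\qquad \varphi_i(m)=\frac{2\pi^2h_i}{(m+x_i)^2+h_i^2}.$$

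## 3. Trading a crossing change for an extra crossing

Let $G(a,b)$ be obtained from $K(a,b;\mathbf r)$ by collapsing the twist regions $AB,BC,CD,DA$. Call the resulting edges $e_1,e_2,e_3,e_4$ the *legs*.

**Lemma 3.** For every integer $n$, the graphs $G(-1,n)$ and $G(1,n+1)$ are isotopic.

*Proof.* Draw a 4-braid $\beta$ vertically, reading from top to bottom. Attach its four upper ends, in order, to a round circle lying above it in the projection plane. Attach the lower ends to a circle below it in the same way. Call this trivalent graph $G[\beta]$. Let $\sigma_i$ be the right-handed half twist of strands $i$ and $i+1$.

*Step 1: $G(a,b)$ is isotopic to $G[\sigma_1^a\sigma_2^b]$.*

Draw the cycle $ABCD$ on the equator of the projection sphere, with $AC$ in the northern hemisphere and $BD$ in the southern. The legs cross the equator. With infinity placed in region $A$, the regions and legs occur from left to right in the order
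$$A,\ e_1,\ B,\ e_2,\ C,\ e_3,\ D,\ e_4,\ A.$$

The part of the graph north of the legs is the boundary of a rectangular band with $a$ half twists. The corners of the band are the upper ends of the legs. Its long sides form the twist region $AC$. One short side borders $B$ and joins $e_1$ to $e_2$. The other borders $D$ and joins $e_3$ to $e_4$.

Slide the first short side along the band, past all the twists. The band becomes flat, and the twists now lie between $e_1$ and $e_2$, with the same handedness. This gives $\sigma_1^a$.

The southern part bounds a band with $b$ half twists, whose long sides form the twist region $BD$. One of its short sides borders $C$ and joins $e_2$ to $e_3$. Sliding that side past the twists gives $\sigma_2^b$.

*Step 2: $G[\beta]$ is isotopic to $G[\sigma_1\sigma_2\sigma_1\beta]$.*

Slide the attaching point of the fourth strand to the top of the upper circle, so that the strand leaves along the vertical axis. The first three strands still hang below the circle.

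Rotate the circle through $\pi$ about this axis. The fourth strand only turns about itself. The first three acquire a half twist, which is $\sigma_1\sigma_2\sigma_1$ for the appropriate direction of rotation.

The lemma now follows from
$$(\sigma_1\sigma_2\sigma_1)(\sigma_1^{-1}\sigma_2^{\,n})=\sigma_1\sigma_2^{\,n+1}.\qquad∎$$

*A check on signs, not needed below.* If all $r_i=r$, the matrix-tree theorem gives $\det K(a,b;\mathbf r)=|4r(r+a)(r+b)|$. This takes the same value at $(a,b,r)=(-1,n,r)$ and at $(1,n+1,r-1)$. It agrees with the lemma, with one half twist lost on each leg.

## 4. Proof of Theorem A

When all weights are positive, the Tait graph is loopless and 2-connected, has four vertices, and is not a cycle. So the diagram is reduced and prime, and the link is not a 2-braid. The circles around different twist regions join different pairs among $A,B,C,D$. These regions have the same checkerboard colour, so no two share an edge. Hence (F1) applies.

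By Lemma 1, the following graphs are therefore tg-hyperbolic:

- $G(1,n)$, for each $n\ge1$;
- the graph $\widehat G$ obtained from $K(1,b;\mathbf r)$ by collapsing all five twist regions other than $AC$.

The graph $G(1,-n)$ is the mirror image of $G(-1,n)$. By Lemma 3, it is also tg-hyperbolic for $n\geq1$, and
$$\operatorname{vol}G(1,-n)=\operatorname{vol}G(-1,n)=\operatorname{vol}G(1,n+1).\tag{1}$$

Apply Corollary 2 to $\widehat G$, using the index $0$ for $BD$. For large $|b|$ and $|r_i|$,
$$\operatorname{vol}K(1,b;\mathbf r)=\operatorname{vol}(\widehat G)-\varphi_0(b)-\sum_{i=1}^4\varphi_i(r_i)+O\Big(b^{-4}+\sum r_i^{-4}\Big).\tag{2}$$
Fix $b$ and let all $r_i\to\infty$. By Corollary 2 applied to $G(1,b)$, the left side tends to $\operatorname{vol}G(1,b)$. Therefore
$$\operatorname{vol}G(1,b)=\operatorname{vol}(\widehat G)-\varphi_0(b)+O(b^{-4}).\tag{3}$$

Equations (1) and (3) give $\varphi_0(-n)=\varphi_0(n+1)+O(n^{-4})$. Put $\kappa=4\pi^2h_0>0$. Then
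$$\varphi_0(n)-\varphi_0(-n)=\varphi_0(n)-\varphi_0(n+1)+O(n^{-4})=\kappa n^{-3}+O(n^{-4}).\tag{4}$$

The link $K(-1,n;\mathbf r)$ is the mirror image of $K(1,-n;-\mathbf r)$. Also $\varphi_i(r_i)-\varphi_i(-r_i)=O(r_i^{-3})$. Subtracting two instances of (2) and using (4) proves the asymptotic formula.

Finally, let $n$ be even and $\mathbf r=(n^2+1,n^2,n^2,n^2+1)$. The determinant of $K(1,n;\mathbf r)$ is the sum, over spanning trees of the weighted graph, of the products of their weights. The edges of odd weight are $AB,AC,AD$, and they form a spanning tree. So exactly one term is odd.

A link with odd determinant is a knot. The volume difference for this knot is $\kappa n^{-3}+O(n^{-4})$, which is positive for large $n$. ∎

## 5. Proof of Theorem B

By (1), (3) and (4), we can fix an even $n$ such that
$$\operatorname{vol}G(1,n)=u,\qquad \operatorname{vol}G(-1,n)=u+\gamma,\qquad\gamma>0.$$
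We combine copies of these graphs by the belted sum of [A1].

Form a plane graph with vertices $A,B$ and $C_i,D_i$ for $1\le i\le k$. Place $k$ copies of the complete graph minus the edge $AB$ side by side between $A$ and $B$, and add one edge $AB$. For a large even $r$, use these weights:

| edge | $AC_i$ | $BD_i$ | $AB$ | $BC_i$ | $C_iD_i$ | $D_iA$ |
|---|---|---|---|---|---|---|
| weight | $a_i=\pm1$ | $n$ | $r+1$ | $r$ | $r$ | $r+1$ |

When every $a_i=1$, the diagram is reduced and alternating. The edges of odd weight form the star at $A$, so the diagram represents a knot $K$, as in Section 4. We have
$$c(K)\le k(3r+n+2)+r+1\le k(4r+n+3).$$
Mark the $k$ crossings $AC_i$. Changing $j$ of them means taking $a_i=-1$ for $j$ indices.

**The augmented link.** Add a circle around each of the twist regions $BC_i$, $C_iD_i$ and $D_iA$, and a circle $J$ around $AB$. In the solid torus $S^3\setminus J$, the knot is a cyclic sum of the twist region $AB$ and $k$ tangles, one for each copy. Separate these tangles by $k$ meridian discs, each meeting the knot twice.

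Cut the augmented link complement along these $k$ punctured discs and along the $3k$ punctured discs bounded by the other circles. This gives $k$ pieces. The $i$th piece depends only on the $i$th tangle, so it is the piece obtained when $k=1$, namely $M(G(a_i,n))$.

Glue the pieces back by isometries, as in Lemma 1. This shows that the augmented link is hyperbolic, with volume $ku+j\gamma$.

**The filling slopes.** Choose $\varepsilon>0$ so that, in both manifolds $M(G(\pm1,n))$, the cusp neighbourhoods of circumference $2\varepsilon$ are embedded and disjoint. They glue to disjoint embedded cusp neighbourhoods in the augmented link complement.

The description of meridians in Lemma 1 gives constants $x,h>0$, depending only on $n$, with the following properties.

- Each added circle other than $J$ has meridian length at least $\varepsilon(r-x)$.
- The cusp torus of $J$ consists of $k$ annuli. Each contributes at least $\varepsilon h$ to the height of the meridian, and at most $\varepsilon x$ in absolute value to its horizontal part. The twist region $AB$ contributes $\varepsilon(r+1)$ to the horizontal part.

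So the meridian of $J$ has length at least
$$\varepsilon\max(r-kx,\ kh)\ \ge\ \frac{\varepsilon h\,r}{h+x}.$$

All the slope lengths therefore tend to infinity with $r$, uniformly in $k$ and in the signs $a_i$. By (F3) and (F4), for large $r$ each filled knot is hyperbolic. Its volume lies between $(1-\eta(r))(ku+j\gamma)$ and $ku+j\gamma$, where $\eta(r)\to0$ independently of $k$.

**Conclusion.** Changing $j$ marked crossings raises the volume by at least
$$j\gamma-\eta(r)\,k\,(u+\gamma).$$

For part 1, choose $r$, depending on $k$, so that $\eta(r)k(u+\gamma)\le\gamma/2$. The increase is then at least $j\gamma/2$.

For part 2, fix a single $r_0$ with $\eta(r_0)(u+\gamma)\le\gamma/2$, and take $j=k$. The increase is at least $k\gamma/2$.

Both parts hold with $\delta=\gamma/(2(4r_0+n+3))$. ∎

## 6. Proof of Theorem C

Put $d=N-1$, $s=e^{\pi\sqrt{-1}/N}$ and
$$[m]=\frac{s^m-s^{-m}}{s-s^{-1}}.$$
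Define $[m]!$ and ${m\brack a}$ from these numbers in the usual way. We have $[m]>0$ for $1\le m\le d$, and $[0]=[N]=0$. Since $[N-m]=[m]$,
$${d\brack a}=1\qquad(0\le a\le d).\tag{5}$$

### 6.1 An inequality for plane bipartite graphs

Let $\Gamma$ be a finite plane bipartite graph, possibly with multiple edges. A *multiweb* [DKS] assigns an integer $m_e\ge0$ to each edge, with sum $d$ at every vertex. A *colouring* of it assigns to each edge an $m_e$-element subset of $\{1,\dots,d\}$, so that the subsets at each vertex form a partition. Put
$$W(m)=\prod_{v}\left(\frac{[d]!}{\prod_{e\ni v}[m_e]!}\right)^{1/2}.$$

**Proposition 4.** Every multiweb $m$ has at least $W(m)$ colourings. Consequently, if $\Gamma$ has $Z$ perfect matchings, then $\sum_mW(m)\le Z^d$.

The proof evaluates a quantum web [MOY] in two ways, using the ladders of [CKM]. Quantum webs are also applied to dimers in [DK].

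*Proof.* A coloured multiweb is the same as an ordered $d$-tuple of perfect matchings. So the second assertion follows from the first.

*Step 1: ladders.* Consider a row of $p$ columns. A *state* is a vector $\mu\in\{0,\dots,d\}^p$ with sum $gd$, where $g$ is fixed. Let $\omega=(d,\dots,d,0,\dots,0)$ be the state with $g$ full columns on the left.

A *move* transfers $a$ units from a column holding $y$ to an adjacent column holding $z$, where $a\le y$ and $z+a\le d$. Its weight is
$$\left({y\brack a}{z+a\brack a}\right)^{1/2}.$$
A *ladder* is a sequence of moves from $\omega$ to $\omega$. Its weight is the product of the weights of its moves.

To colour a ladder, start with the set $\{1,\dots,d\}$ in each full column. At each move, choose $a$ colours to transfer, none of them already present in the receiving column.

We claim that the weight of a ladder is at most its number of colourings. To prove this, we construct two vector spaces graded by states. Each has operators $E_i$, moving one unit from column $i+1$ to column $i$, and $F_i$, moving one unit back. In degree $\mu$ they satisfy
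$$E_iF_j-F_jE_i=\delta_{ij}\,[\mu_i-\mu_{i+1}].\tag{6}$$

*The first space* is the standard representation $(\Lambda^g\mathbb C^p)^{\otimes d}$ of $U_s(\mathfrak{sl}_p)$. Its basis consists of tuples $(S_1,\dots,S_p)$ of colour sets in which each colour appears $g$ times. For fixed $i$, put $\epsilon_c=\mathbf 1_{c\in S_i}-\mathbf 1_{c\in S_{i+1}}$.

- $E_i$ is the sum, over $c\in S_{i+1}\setminus S_i$, of the transfer of $c$, with coefficient $s^{\sum_{c'>c}\epsilon_{c'}}$.
- $F_i$ is the sum, over $c\in S_i\setminus S_{i+1}$, of the transfer of $c$, with coefficient $s^{-\sum_{c'<c}\epsilon_{c'}}$.

These formulas come from the coproduct $E\mapsto E\otimes K+1\otimes E$, $F\mapsto F\otimes1+K^{-1}\otimes F$, so (6) holds.

Summing over the orders in which $a$ given colours can be transferred gives $[a]!$ times a power of $s$. Hence $E_i^a/[a]!$ and $F_i^a/[a]!$ sum over all permitted transfers of $a$ colours, each with a coefficient of modulus one.

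*The second space* has one basis vector for each state $\mu$. On it, $E_i$ has coefficient $\sqrt{[\mu_i+1][\mu_{i+1}]}$ and $F_i$ has coefficient $\sqrt{[\mu_i][\mu_{i+1}+1]}$. Because $[0]=[N]=0$, a coefficient vanishes whenever the result would not be a state.

For $i\ne j$, the operators $E_i$ and $F_j$ commute by inspection. For $i=j$, relation (6) is the identity $[y][z+1]-[y+1][z]=[y-z]$. The coefficient of $E_i^a/[a]!$ or $F_i^a/[a]!$ in this space is exactly the weight of the corresponding move.

*Comparison.* In both spaces, degree $\omega$ is spanned by one basis vector $v$. For a word $w$ in the $E_i$ and $F_i$, we show that the coefficient of $v$ in $wv$ is the same in the two spaces.

Moving a unit to the left from $\omega$ never gives a state. So the coefficient is zero if the rightmost letter of $w$ is an $E$, or if the leftmost letter is an $F$. Any other nonempty word contains an adjacent pair $E_iF_j$. Apply (6) there, and use induction on the length of the word and on the number of pairs in which an $E$ precedes an $F$. The recursion is identical in the two spaces.

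Apply this to the product of divided powers that represents a ladder. The second space gives the weight of the ladder. The first gives a sum of numbers of modulus one, one for each colouring. This proves the claim.

*Step 2: turning a multiweb into a ladder.* Isotope $\Gamma$ so that edges leave white vertices upwards and leave black vertices downwards, with the height function otherwise generic. Insert a bivalent black vertex at each interior maximum of an edge, and a bivalent white vertex at each interior minimum. Give the successive segments of $e$ the multiplicities $m_e,\,d-m_e,\dots,m_e$.

Colourings extend uniquely by taking complements, and $W(m)$ is unchanged by (5). All edges are now monotone.

Sweep a horizontal line upwards. Use one column for each edge that the line meets, in order, together with spare columns that are empty or full. Start with one full spare for each white vertex, followed by enough empty spares.

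A spare can be exchanged with an adjacent column holding $y$ in one move. If the spare is empty, transfer $y$ units into it. If it is full, transfer $d-y$ units out of it. By (5), this move has weight one. It has a unique colouring, which exchanges the two colour sets. So spares can be moved freely.

At a white vertex of degree $t$, bring one full spare and $t-1$ empty spares into position. Distribute the $d$ units among these columns in $t-1$ moves. The product of their weights is $([d]!/\prod_{e\ni v}[m_e]!)^{1/2}$, and their colourings are exactly the partitions required at the vertex. At a black vertex, reverse this procedure. After the last vertex, sort the spares back into the state $\omega$.

The resulting ladder has weight $W(m)$, and its colourings correspond bijectively to those of $m$. Step 1 completes the proof. ∎

### 6.2 The Kashaev state sum

We use Kashaev's state sum [Ka], in the form given in [MM, §4], [Y, §3] and [O, §2]. We recall only the part that determines absolute values.

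Cut the diagram of $L$, which has $c$ crossings, open at an edge. Arrange that the two ends point downwards, and that both strands at every crossing point downwards and are nearly vertical.

A term of the sum labels the arcs between crossings and extrema by elements of $\mathbb Z/N$, with label $0$ at the two ends. Along an edge of the diagram, the total change of label is minus the number of counterclockwise full turns of the tangent.

At a crossing, let the top-left, top-right, bottom-left and bottom-right labels be $i,j,k,l$. For example, a curl on the right has $l=j+1$, as in [MM]. Assign to the top, right, bottom and left corners the residues in $\{0,\dots,d\}$ of
$$i-j,\qquad j-l,\qquad l-k-1,\qquad k-i.$$
The term vanishes unless these residues $m_1,\dots,m_4$ sum to $d$ at every crossing. Otherwise its modulus is the product over all crossings of
$$\frac{N}{\prod_{\nu=1}^4\prod_{t=1}^{m_\nu}|1-s^{2t}|}=\frac{[d]!}{[m_1]!\,[m_2]!\,[m_3]!\,[m_4]!}.\tag{7}$$
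The equality uses $\prod_{t=1}^{d}|1-s^{2t}|=N$.

Let $\Gamma$ be the plane bipartite graph whose vertices are the $c$ crossings and the $c$ bounded regions, with one edge for each corner of a bounded region. We show that every nonzero term gives a multiweb on $\Gamma$. This extends Yokota's counting argument for closed braids [Y, Lemma 2].

Traverse the boundary of a bounded region counterclockwise. The top and bottom corners are exactly those at which the orientation of the link reverses relative to the traversal. So they alternate, and there are equally many of each, say $t$.

Each of these corners contributes a half turn, and the side corners contribute none. The edges therefore make $1-t$ full turns in total.

The residue at a corner is the incoming label minus the outgoing label, with an extra $-1$ at a bottom corner. Hence the residues around the region have sum
$$-(1-t)-t\equiv-1\pmod N.$$

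Thus each of the $c$ bounded regions has sum at least $d$. The sum over all corners of the diagram is $cd$. It follows that every bounded region has sum exactly $d$, and that all corners of the two unbounded regions have residue zero. So the residues form a multiweb $m$ on $\Gamma$.

The multiweb determines the labels, because the diagram is connected and the end labels are fixed. The product of the factors (7) is $W(m)$, because $\Gamma$ has $c$ vertices of each colour and each edge has one end of each colour. By Proposition 4,
$$|\langle L\rangle_N|\le\sum_mW(m)\le Z^{N-1}.$$

The perfect matchings of $\Gamma$ are the Kauffman states of the projection. They correspond to the spanning trees of its Tait graph, and their number is the determinant of the alternating link with that projection [Kf]. So $Z=\det(K)$. ∎
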